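# Eigenvalue Statistics of the Correlation Matrix of the Sherrington–Kirkpatrick Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the matrix of two-spin correlations of the Sherrington–Kirkpatrick model with Gaussian couplings and no external field, at any inverse temperature $\beta<1$. We prove that its extreme eigenvalues have Tracy–Widom fluctuations, that its bulk eigenvalues have GOE statistics at each fixed energy, and that all of its eigenvectors are completely delocalized. Previous results approximate this matrix in norm by a resolvent of the coupling matrix, and the error of that approximation is at least of order $N^{-1/2}$. We locate every eigenvalue to the optimal precision $N^{-1+\varepsilon}$. The main new tool is an estimate showing that the eigenvectors of a GOE matrix are isotropic with respect to slowly varying functions of the same matrix.

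## 1. Introduction

Let $A=(A_{ij})$ be an $N\times N$ matrix from the Gaussian orthogonal ensemble (GOE), normalized by $\mathbb E A_{ij}^2=(1+\delta_{ij})/N$. The Sherrington–Kirkpatrick model at inverse temperature $\beta$ is the probability measure on $\{-1,1\}^N$ proportional to $\exp(\frac\beta2\,\sigma\cdot A\sigma)$. We write $\langle\cdot\rangle$ for its expectation and study the correlation matrix
$$M_{ij}:=\langle\sigma_i\sigma_j\rangle .$$
Up to a factor $\beta$, this is the susceptibility matrix of the spin glass. The theory of Thouless, Anderson, and Palmer [21], as developed in [7, 16], predicts that in the high temperature phase $\beta<1$
$$M\approx T^{-1},\qquad T:=1+\beta^2-\beta A. \tag{1.1}$$

Talagrand [20, Section 11.5] bounded the expected operator norm of $M$ by a power of $\log N$ and conjectured that it stays bounded. An entrywise form of (1.1) at sufficiently high temperature was derived in [1]. El Alaoui and Gaitonde [10] proved the conjecture by showing that $TM-1$ is of order one in Hilbert–Schmidt norm. Brennecke, Schertzer, Xu, and Yau [8] proved that $\|M-T^{-1}\|\to0$ in probability, so that the largest eigenvalue of $M$ converges to $(1-\beta)^{-2}$. More recently, high-probability bounds on $M$ were obtained by a cavity expansion in [9, Section 3].

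These results identify the global spectrum of $M$. They leave open whether $M$ has the local statistics of a random matrix. Studies of finite-size fluctuations in the physics literature, such as [3], work with the TAP approximation in place of $M$. No norm estimate can justify this replacement. Indeed, $M_{11}=1$, whereas $(T^{-1})_{11}$ fluctuates on the scale $N^{-1/2}$. The norm of $M-T^{-1}$ is therefore much larger than the eigenvalue spacing, which is $N^{-2/3}$ at the edges and $N^{-1}$ in the bulk.

In this paper we determine the local statistics of $M$ for every $\beta<1$. We show that the eigenvalues of $M$ and of $T^{-1}$ differ by at most $N^{-1+\varepsilon}$. In particular,
$$\frac{(1-\beta)^4}{\beta}\,N^{2/3}\Big(\|M\|-\frac1{(1-\beta)^2}\Big)$$
converges to the GOE Tracy–Widom law. The precision $N^{-1}$ cannot be improved, so the bulk requires a further argument. There too we obtain GOE statistics.

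The proof rests on two facts. The first is the correction to (1.1),
$$M^{-1}=T+\big(\operatorname{diag}(T^{-1})-1\big)+\mathcal E, \tag{1.2}$$
where $\mathcal E$ has Hilbert–Schmidt norm at most $N^{-1/2+\varepsilon}$. The diagonal term is explicit and can be treated by orthogonal invariance. The error $\mathcal E$ is not explicit, and its norm bound is still too weak.

The second fact deals with this error. If a matrix $Y$ is independent of $A$, and $u$ is a unit eigenvector of $A$, then
$$|Yu|\lesssim N^{-1/2}|Y|, \tag{1.3}$$
where $|Y|$ is the Hilbert–Schmidt norm. For $Y=\mathcal E$ this would give the desired $N^{-1}$. But $\mathcal E$ is a function of $A$, and the example $Y=uu^\top$ shows that (1.3) may then fail completely. We prove that (1.3) remains true whenever the derivatives of $Y$ of all orders are bounded by one fixed power of $N$. The underlying reason is that a small change of $A$ suffices to randomize $u$, while $Y$ hardly moves. The sensitivity of eigenvectors to noise is well known (see e.g. [6]); here it serves as a substitute for independence.

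The paper is organized as follows. Section 2 fixes notation, Section 3 states the results, and Section 4 outlines the proof. We prove (1.3) in Section 5 and (1.2) in Section 6. Sections 7 and 8 derive the spectral consequences. Appendix A contains a standard bound on the overlap.

## 2. Setup

Fix $\beta\in(0,1)$. Constants $c,C$ may depend on $\beta$. We write $|\cdot|$ for the Euclidean norm of a vector, matrix, or tensor, and $\|\cdot\|$ for the operator norm. We set $\|X\|_p:=(\mathbb E|X|^p)^{1/p}$. The diagonal part of a matrix $X$ is $\operatorname{diag}X$.

Let $\lambda_1\ge\dots\ge\lambda_N$ and $\mu_1\ge\dots\ge\mu_N>0$ be the eigenvalues of $A$ and $M$, with unit eigenvectors $u_\alpha$ and $v_\alpha$. We choose the signs of the $u_\alpha$ at random. Then $A=U\Lambda U^\top$, where $U=(u_1,\dots,u_N)$ is Haar distributed on $O(N)$ and independent of the diagonal matrix $\Lambda$.

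Let $\rho(x):=\frac1{2\pi}\sqrt{(4-x^2)_+}$ and
$$\varphi(x):=\frac1{1+\beta^2-\beta x}.$$
Then $\int\varphi\rho=1$. The image of $\rho$ under $\varphi$ has density
$$\varrho(x)=\frac{\sqrt{\big((1+\beta)^2x-1\big)\big(1-(1-\beta)^2x\big)}}{2\pi\beta^2x^3},\qquad (1+\beta)^{-2}\le x\le(1-\beta)^{-2}.$$
Fix $f\in C_c^\infty(\mathbb R)$ that equals $\varphi$ in a neighbourhood of $[-2,2]$, and set
$$D:=\operatorname{diag}f(A)-1 .$$

We use the notion of stochastic domination from [11].

**Definition 2.1.** An event holds *with high probability* if, for each $L$, its probability is at least $1-N^{-L}$ for large $N$. We write $X\prec\Psi$, or $X=O_\prec(\Psi)$, if for each $\varepsilon>0$ we have $|X|\le N^\varepsilon\Psi$ with high probability.

All such bounds are uniform in indices. They are stable under products and under unions over polynomially many indices. Suppose that $\Psi\ge N^{-C}$ and that each moment of $X$ is bounded by a power of $N$. Then $X\prec\Psi$ if and only if $\|X\|_p\le N^\varepsilon\Psi$ for all $\varepsilon,p$ and large $N$.

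We need three standard facts. The first is eigenvalue rigidity [12, Theorem 2.2]:
$$\sup_x\Big|\#\{\alpha:\lambda_\alpha\ge x\}-N\int_x^\infty\rho\Big|\prec1,\qquad \|A\|-2\prec N^{-2/3}. \tag{2.1}$$
It implies that, with high probability, $f(A)=T^{-1}$ and $\|T\|+\|T^{-1}\|\le C$. Whenever $T^{-1}$ appears we work on this event. It also implies
$$\operatorname{Tr}f(A)-N\prec1,\qquad \lambda_\alpha-\lambda_{\alpha+m}\prec(m/N)^{2/3}. \tag{2.2}$$

The second is the moment bound for quadratic forms. Let $x$ be uniform on the unit sphere of $\mathbb R^n$, or centred Gaussian with covariance $1/n$. For a deterministic matrix $K$ and a deterministic linear map $Y$ on $\mathbb R^n$,
$$\big\|x\cdot Kx-n^{-1}\operatorname{Tr}K\big\|_p\le C_p\,n^{-1}|K|,\qquad \|Yx\|_p\le C_p\,n^{-1/2}|Y|. \tag{2.3}$$
Applied to the rows of $U$, this gives $\|D\|\prec N^{-1/2}$.

The third concerns the overlap $Q:=\sigma\cdot\tau$ of two independent samples from the Gibbs measure. Its proof is recalled in Appendix A.

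**Lemma 2.2.** *For each $k$ we have $\langle|Q|^k\rangle\prec N^{k/2}$, locally uniformly in $\beta<1$.*

## 3. Main results

**Theorem 3.1 (Correction to the TAP formula).** *We have $|M^{-1}-T-D|\prec N^{-1/2}$. In particular, $\|M-T^{-1}\|\prec N^{-1/2}$.*

**Theorem 3.2 (Eigenvalues and eigenvectors).** *Uniformly in $1\le\alpha\le N$,*
$$\mu_\alpha-\varphi(\lambda_\alpha)\prec N^{-1}. \tag{3.1}$$
*Moreover, for any deterministic unit vector $x$ and deterministic symmetric matrix $K$ with $\|K\|\le1$,*
$$x\cdot v_\alpha\prec N^{-1/2},\qquad v_\alpha\cdot Kv_\alpha-N^{-1}\operatorname{Tr}K\prec N^{-1/2}. \tag{3.2}$$

By (2.1) and (3.1), the number of eigenvalues of $M$ in any interval $I$ is $N\int_I\varrho+O_\prec(1)$.

For fixed $k$, the vector $(N^{2/3}(\lambda_\alpha-2))_{\alpha\le k}$ converges in law to the first $k$ points $\mathfrak a_1>\dots>\mathfrak a_k$ of the GOE Airy point process [17]. The law of $\mathfrak a_1$ is the Tracy–Widom law [22].

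**Corollary 3.3 (Edge universality).** *For fixed $k$, each of the vectors*
$$\Big(\tfrac{(1-\beta)^4}{\beta}N^{2/3}\big(\mu_\alpha-\tfrac1{(1-\beta)^2}\big)\Big)_{\alpha\le k},\qquad \Big(\tfrac{(1+\beta)^4}{\beta}N^{2/3}\big(\tfrac1{(1+\beta)^2}-\mu_{N+1-\alpha}\big)\Big)_{\alpha\le k}$$
*converges in law to $(\mathfrak a_\alpha)_{\alpha\le k}$. Moreover, $|v_k\cdot u_k|\to1$ in probability.*

For points $\xi=(\xi_1,\dots,\xi_N)$ and $\psi\in C_c^\infty(\mathbb R^k)$, let $\Sigma_\psi(\xi)$ be the sum of $\psi(\xi_{\alpha_1},\dots,\xi_{\alpha_k})$ over distinct indices. We say that random points $\xi$ have *GOE bulk statistics* if, for all $k$ and $\psi$,
$$\mathbb E\,\Sigma_\psi(\xi)-\mathbb E\,\Sigma_\psi\big((N\rho(0)\lambda_\alpha)_\alpha\big)\longrightarrow0 .$$

**Theorem 3.4 (Bulk universality).** *For each fixed $x\in((1+\beta)^{-2},(1-\beta)^{-2})$, the points $N\varrho(x)(\mu_\alpha-x)$ have GOE bulk statistics.*

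**Remark 3.5.** The exponent in (3.1) is optimal. Since $\operatorname{Tr}M=N$, we have $\sum_\alpha(\mu_\alpha-f(\lambda_\alpha))=N-\operatorname{Tr}f(A)$, and the right-hand side has a nondegenerate Gaussian limit [13].

**Remark 3.6.** The proof uses the orthogonal invariance of $A$, the absence of an external field, and the assumption that $\beta<1$ is fixed. We make no claim about other coupling distributions, nonzero fields, or the critical point.

## 4. Outline of proof

We work with the matrix
$$H:=\varphi^{-1}(M)=\beta^{-1}(1+\beta^2-M^{-1}),$$
whose ordered eigenvalues are $\varphi^{-1}(\mu_\alpha)$ and whose eigenvectors are $v_\alpha$. We regard it as a perturbation of $A$.

Call a nonempty set $W$ of consecutive indices a *window*, and let $U_W$ be the matrix with columns $(u_\alpha)_{\alpha\in W}$. We measure a symmetric perturbation $X$ by
$$[X]:=\max_W\frac{N}{\sqrt{|W|}}\,\big\|U_W^\top XU_W\big\|. \tag{4.1}$$
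Note that $[X]\le N\|X\|$. A perturbation with $[X]\prec1$ moves each eigenvalue by $O_\prec(N^{-1})$ (Lemma 7.3). The main task is therefore to prove $[H-A]\prec1$. Theorem 3.1 splits $H-A$ into a diagonal part, estimated in Lemma 7.1, and a remainder, estimated by Proposition 5.3.

For the bulk we split off a small independent GOE component from $A$. Removing this component from the argument of the function $H-A$ moves the eigenvalues by much less than $N^{-1}$. The resulting matrix has an independent Gaussian summand, so its local statistics are given by [14].

## 5. Tame functions and isotropy

Write $A_{ij}=\sqrt{(1+\delta_{ij})/N}\,g_{ij}$ for $i\le j$, so that $g$ is a standard Gaussian vector. The symbol $\nabla$ denotes the gradient in $g$. We also allow functions of a pair $(A,A')$ of independent GOE matrices, in which case $g$ comprises the coordinates of both. The derivative of $Y$ with respect to $A$ in the direction $X$ is written $dY[X]$.

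### 5.1. Interpolation

**Definition 5.1.** A $C^\infty$ function $Y(g)$, with values in a Euclidean space of any dimension, is *tame* if there is an $L$ such that for all $k\ge0$ and $p\ge2$ we have $\|\nabla^kY\|_p\le N^L$ for $N\ge N_0(k,p)$.

The point of the definition is that $L$ does not depend on $k$. By the Leibniz rule and Hölder's inequality, sums and matrix products of tame functions are tame.

**Lemma 5.2.** *Let $Y$ be tame and $|Y|\prec\Psi$, where $\Psi\ge N^{-C}$ is deterministic. Then $|\nabla^kY|\prec\Psi$ for each $k$. If $g'$ is an independent copy of $g$ and $g_\theta:=g\cos\theta-g'\sin\theta$ with $0<\theta\le1$, then $|Y(g_\theta)-Y(g)|\prec\theta\Psi$.*

*Proof.* We use the rotation argument of Maurey and Pisier [15]. The vector $\partial_sg_s$ is standard Gaussian and independent of $g_s$. Integrating $\partial_sY(g_s)$ and using (2.3), we get
$$\|Y(g_\theta)-Y(g)\|_p\le C_p\,\theta\,\|\nabla Y\|_p. \tag{5.1}$$
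The second claim thus follows from the first.

Let $\mathbb E'$ denote expectation in $g'$. Integration by parts gives $\mathbb E'\nabla Y(g_\theta)=-\mathbb E'[Y(g_\theta)\otimes g']/\sin\theta$. By Bessel's inequality, its norm is at most $(\mathbb E'|Y(g_\theta)|^2)^{1/2}/\sin\theta$. Together with (5.1) for $\nabla Y$, this yields
$$\|\nabla Y\|_p\le C_p\big(\theta^{-1}\|Y\|_p+\theta\|\nabla^2Y\|_p\big)\qquad(0<\theta\le1).$$
Fix $p$ and put $b_k:=\Psi+\|\nabla^kY\|_p$. We apply the last bound to $\nabla^{k-1}Y$ with $\theta^2=b_{k-1}/(b_{k-1}+b_{k+1})$, and find $b_k^2\le C_pb_{k-1}(b_{k-1}+b_{k+1})$.

The numbers $x_k:=\limsup_N\log(b_k/\Psi)/\log N$ are nonnegative and bounded in $k$. They satisfy $x_0=0$ and
$$2x_k\le x_{k-1}+\max(x_{k-1},x_{k+1}).$$
If $x_k>x_{k-1}$ for some $k$, then $x_{k+1}-x_k\ge x_k-x_{k-1}$. By induction the sequence would then be unbounded. Hence $x_k=0$ for all $k$. $\square$

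### 5.2. The isotropy estimate

**Proposition 5.3 (Isotropy).** *Let $Y=Y(A,A')$ be a tame function whose values are linear maps from $\mathbb R^N$ to a Euclidean space. Suppose that $|Y|\prec\Psi$ with deterministic $\Psi\ge N^{-C}$. Then $|Yu_\alpha|\prec N^{-1/2}\Psi$, uniformly in $\alpha$.*

*Proof.* We suppress the argument $A'$. Define a new linear map on $\mathbb R^N$ by
$$Y^+y:=N^{-1/2}\big(dY[ye_j^\top+e_jy^\top]\big)_{j=1}^N .$$
Its entries are constant multiples of entries of $\nabla Y$, and $|Y^+|^2\le2|\nabla Y|^2$. By Lemma 5.2, $Y^+$ satisfies the hypotheses of the proposition with the same $\Psi$. We shall bound $Yu_\alpha$ in terms of $Y^+u_\alpha$ with a small prefactor, and then iterate.

Fix a small $\delta>0$, let $m:=\lceil N^{1-6\delta}\rceil$, and choose a window $W\ni\alpha$ of size $m+1$. Let $\Xi$ be the event that
$$|\lambda_\gamma-\lambda_\alpha|\le\ell:=N^{\delta/2}(m/N)^{2/3}\qquad\text{for all }\gamma\in W.$$
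It depends only on $\Lambda$, and it has high probability by (2.2).

Let $x$ be an independent uniform unit vector in the span of $\{e_\gamma:\gamma\in W\setminus\{\alpha\}\}$. Set
$$\Omega:=xe_\alpha^\top-e_\alpha x^\top,\qquad U_s:=Ue^{s\Omega},\qquad A_s:=U_s\Lambda U_s^\top .$$
For each $s$, the tuple $(\Lambda,U_s,A',x)$ has the same law as $(\Lambda,U,A',x)$. Since $U_{\pi/2}e_\alpha=Ux$, the variable $\mathbf 1_\Xi|Y(A)u_\alpha|$ has the same law as $\mathbf 1_\Xi|Y(A_{\pi/2})Ux|$. Moreover,
$$|Y(A_{\pi/2})Ux|\le|Y(A)Ux|+\int_0^{\pi/2}\big|dY(A_s)[\partial_sA_s]\big|\,ds. \tag{5.2}$$
By (2.3), the first term has $L^p$ norm at most $C_pm^{-1/2}\|Y\|_p$.

We have $\partial_sA_s=U_s(\Omega\Lambda-\Lambda\Omega)U_s^\top$. Hence the joint law of $\Lambda$ and the integrand in (5.2) does not depend on $s$. At $s=0$ the integrand is
$$\big|dY[u_\alpha\zeta^\top+\zeta u_\alpha^\top]\big|,\qquad\zeta:=U(\lambda_\alpha-\Lambda)x .$$
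Conditionally on $(\Lambda,U,A')$, this is the norm of a linear function of $x$. On $\Xi$, that linear function has Hilbert–Schmidt norm at most $\ell\sqrt N\,|Y^+u_\alpha|$. We use (2.3) again, together with $\ell\sqrt{N/m}\le2N^{-\delta/2}$, and obtain
$$\|\mathbf 1_\Xi Yu_\alpha\|_p\le C_pN^{-1/2+3\delta}\|Y\|_p+C_pN^{-\delta/2}\|\mathbf 1_\Xi Y^+u_\alpha\|_p .$$
We apply this bound successively to $Y,Y^+,Y^{++},\dots$, in total $\lceil1/\delta\rceil$ times. The last term then has a prefactor $O(N^{-1/2})$, and we estimate it using $|u_\alpha|=1$. This gives $\|\mathbf 1_\Xi Yu_\alpha\|_p\le N^{-1/2+4\delta}\Psi$ for large $N$. Since $\delta$ and $p$ were arbitrary, the claim follows. $\square$

### 5.3. Two examples

**Lemma 5.4.** *The matrices $M$ and $f(A)$ are tame. Moreover, $\|f(X)-f(X')\|\le C\|X-X'\|$ for all symmetric $X,X'$.*

*Proof.* Write $\frac\beta2\sigma\cdot A\sigma=g\cdot h(\sigma)$. Then $h(\sigma)\cdot h(\tau)=\beta^2(\sigma\cdot\tau)^2/(2N)$. The tensor $\nabla^kM_{ij}$ is a linear combination, with coefficients depending only on $k$, of tensors
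$$\big\langle\sigma^1_i\sigma^1_j\;h(\sigma^{l_1})\otimes\dots\otimes h(\sigma^{l_k})\big\rangle,$$
where $\sigma^1,\dots,\sigma^{k+1}$ are independent samples from the Gibbs measure. Introduce a second family of samples $\tau^l$. The squared norm of such a tensor is at most
$$\Big\langle\prod_{r=1}^kh(\sigma^{l_r})\cdot h(\tau^{l_r})\Big\rangle\le\big\langle(Q^2/N)^k\big\rangle,$$
by Hölder's inequality. The right-hand side is at most $N^k$, and it is $O_\prec(1)$ by Lemma 2.2. Hence $M$ is tame.

Next, write $f(A)=\int\hat f(s)e^{\mathrm isA}\,ds$. The Lipschitz bound follows from Duhamel's formula. The same formula expresses a $k$-th derivative of $e^{\mathrm isA}$ as an integral, of total mass $|s|^k$, of products $V_0(\partial_{e_1}A)V_1\cdots(\partial_{e_k}A)V_k$. Here the $V_r$ are unitary and $e_1,\dots,e_k$ label coordinates of $g$. Since $\sum_e(\partial_eA)^2=\mathbb EA^2=1+1/N$, the squared norms of these products sum over $e_1,\dots,e_k$ to $(1+1/N)^kN$. Thus $|\nabla^kf(A)|\le C_k\sqrt N$. $\square$

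## 6. The cavity expansion and proof of Theorem 3.1

All bounds in this section are locally uniform in $\beta$. They therefore apply to the system with one spin removed, which is a model of $N-1$ spins at inverse temperature $\beta\sqrt{1-1/N}$. A superscript $(i)$ refers to the system without the spin $i$, and $T^{(i)}$ is the corresponding minor of $T$.

### 6.1. An exact identity

As in [2, 8], we expand in the variables $t_{ik}:=\tanh(\beta A_{ik})$, but we do so in one row only. Let $B$ be the Bethe Hessian (see [18]), defined by
$$B_{ii}:=1+\sum_{k\ne i}\frac{t_{ik}^2}{1-t_{ik}^2},\qquad B_{ik}:=-\frac{t_{ik}}{1-t_{ik}^2}\quad(k\ne i).$$
We have $B_{ik}-T_{ik}\prec N^{-3/2}$ for $k\ne i$, and $B_{ii}-T_{ii}\prec N^{-1/2}$. Hence $\|B-T\|\prec N^{-1/2}$.

Fix $i$ and abbreviate $t_k:=t_{ik}$. For sets $S\not\ni i$ write $t_S:=\prod_{k\in S}t_k$ and $\sigma_S:=\prod_{k\in S}\sigma_k$. Define scalars $y_r$ and vectors $w_r\in\mathbb R^{N-1}$ by
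$$y_r:=\sum_{|S|=r}t_S\langle\sigma_S\rangle^{(i)},\qquad (w_r)_j:=\sum_{|S|=r}t_S\langle\sigma_j\sigma_S\rangle^{(i)},\qquad Z:=\sum_ry_r .$$
Then $y_0=1$. By spin flip symmetry, $y_r=0$ for odd $r$ and $w_r=0$ for even $r$. We write $X_{i\bullet}$ for the $i$-th row of $X$ without its diagonal entry.

**Lemma 6.1.** *We have*
$$M_{i\bullet}=\frac1Z\sum_rw_r,\qquad(BM)_{i\bullet}=\frac1Z\sum_r(1-r)w_r,\qquad(BM)_{ii}=1-\frac1Z\sum_rr\,y_r .$$

*Proof.* To average an even function of the spins, we may set $\sigma_i=1$, multiply by $Z^{-1}\prod_{k\ne i}(1+t_k\sigma_k)$, and apply $\langle\cdot\rangle^{(i)}$. This gives the first identity. For $\sigma_i=1$ we have
$$(B\sigma)_i=1-\sum_{k\ne i}\frac{t_k(\sigma_k-t_k)}{1-t_k^2}.$$
Since $(\sigma_k-t_k)(1+t_k\sigma_k)=(1-t_k^2)\sigma_k$, it follows that
$$(B\sigma)_i\prod_{k\ne i}(1+t_k\sigma_k)=\sum_S(1-|S|)\,t_S\sigma_S .$$
The other two identities now follow from $(BM)_{ij}=\langle(B\sigma)_i\sigma_j\rangle$. $\square$

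**Lemma 6.2.** *Fix $n\ge1$ and deterministic coefficients with $|c_r|\le2^r$. Then*
$$\sum_{r\ge n}c_ry_r\prec N^{-n/4},\qquad\Big|\sum_{r\ge n}c_rw_r\Big|\prec N^{-(n-1)/4}.$$

*Proof.* The $t_k$ are independent, symmetric, and independent of $A^{(i)}$, and $\|t_k\|_p\le C_pN^{-1/2}$. Apply Bonami's inequality [5] to their signs and then Minkowski's inequality. For deterministic scalars or vectors $z_S$ this gives
$$\Big\|\sum_St_Sz_S\Big\|_p^2\le\sum_S(C_p/N)^{|S|}|z_S|^2. \tag{6.1}$$

For two samples $\sigma,\tau$ of the smaller system, with overlap $Q$, write $\prod_{k\ne i}(1+z\sigma_k\tau_k)=\sum_rs_rz^r$. Then
$$\sum_{|S|=r}\big(\langle\sigma_S\rangle^{(i)}\big)^2=\langle s_r\rangle^{(i)},\qquad\sum_{|S|=r}\sum_{j\ne i}\big(\langle\sigma_j\sigma_S\rangle^{(i)}\big)^2=\langle Qs_r\rangle^{(i)}.$$
Put $L:=4C_p$ and $P:=\sum_{r\ge n}(L/N)^rs_r$. Conditionally on $A^{(i)}$, the squared $L^p$ norms of the two sums in the lemma are at most $\langle P\rangle^{(i)}$ and $\langle QP\rangle^{(i)}$.

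Let $q:=|Q|+\sqrt N$. The product defining $s_r$ has modulus at most $\exp(|z||Q|+N|z|^2/2)$. Cauchy's estimate on the circle $|z|=1/q$ therefore gives $|s_r|\le e^{3/2}q^r$. If $Lq/N\le1/2$, it follows that $|P|\le C(q/N)^n$. Otherwise the same bound follows from $|P|\le(1+L/N)^N\le e^L$. We conclude by Lemma 2.2 and Markov's inequality. $\square$

In particular, $Z=1+O_\prec(N^{-1/2})$.

### 6.2. First order

Set $J:=M-f(A)$, and define the fourth cumulant tensor
$$\kappa_{jklm}:=\langle\sigma_j\sigma_k\sigma_l\sigma_m\rangle-M_{jk}M_{lm}-M_{jl}M_{km}-M_{jm}M_{kl}.$$
The first bound of the next lemma is a high-probability form of the estimate of [10]; compare also [9, Section 3]. We obtain the second bound by differentiating the first.

**Lemma 6.3.** *We have $|J|\prec1$ and $|\kappa|\prec\sqrt N$. In particular, $\|M\|\prec1$.*

*Proof.* By Lemmas 6.1 and 6.2, each row of $BM-1$ has norm $O_\prec(N^{-1/2})$. Hence $|BM-1|\prec1$. Since $\|B-T\|\prec N^{-1/2}$ and $|M|^2=\langle Q^2\rangle\prec N$, we get $|TM-1|\prec1$. Thus $|J|\prec1$.

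By Lemmas 5.2 and 5.4, we also have $|\nabla J|\prec1$. For symmetric $X$ put $\kappa[X]_{jk}:=\sum_{l,m}\kappa_{jklm}X_{lm}$. Then $dM[X]=\beta MXM+\frac\beta2\kappa[X]$, while $d(T^{-1})[X]=\beta T^{-1}XT^{-1}$. With high probability, therefore,
$$\tfrac\beta2\kappa[X]=dJ[X]-\beta JXM-\beta T^{-1}XJ .$$
We sum the squared norms over an orthonormal basis of the symmetric matrices and find
$$|\kappa|\le C\sqrt N\,|\nabla J|+C|J|\big(|M|+|T^{-1}|\big)\prec\sqrt N.\qquad\square$$

### 6.3. Second order

*Proof of Theorem 3.1.* Fix $i$, and let $t:=(t_k)_{k\ne i}$ and $a:=(A_{ik})_{k\ne i}$. We have $w_1=M^{(i)}t$ and $2y_2=t\cdot(M^{(i)}-1)t$. Inserting the definition of $\kappa^{(i)}$ into $w_3$ gives
$$w_3-y_2w_1=\sum_{k<l<m}t_kt_lt_m\,\big(\kappa^{(i)}_{jklm}\big)_j-M^{(i)}b,\qquad b_k:=t_k^2\big((M^{(i)}-1)t\big)_k .$$
The last term accounts for coinciding indices in $y_2w_1$. We apply Lemma 6.3 to the smaller system. By (6.1), the first term is $O_\prec(N^{-3/2}\sqrt N)$. The second is $O_\prec(N^{-1})$, because $\max_kt_k^2\prec N^{-1}$ and $|t|\prec1$. Hence
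$$|w_3-y_2w_1|\prec N^{-1}.$$
Lemmas 6.1 and 6.2 now give
$$(BM)_{i\bullet}+2y_2M_{i\bullet}=-\tfrac2Z(w_3-y_2w_1)+O_\prec(N^{-1})=O_\prec(N^{-1}),$$
$$(BM)_{ii}+2y_2M_{ii}=1+2y_2\big(1-\tfrac1Z\big)+O_\prec(N^{-1})=1+O_\prec(N^{-1}).$$
Let $\widetilde B$ be obtained from $B$ by adding to each $B_{ii}$ the quantity $2y_2$ associated with $i$. Summing over the rows, we get
$$|\widetilde BM-1|\prec N^{-1/2}. \tag{6.2}$$

It remains to identify the diagonal of $\widetilde B$. Since $\sum_kt_k^4\prec N^{-1}$ and $|t-\beta a|\prec N^{-1}$,
$$\widetilde B_{ii}=1+t\cdot M^{(i)}t+O_\prec(N^{-1})=1+\beta^2a\cdot M^{(i)}a+O_\prec(N^{-1}).$$
The minor $T^{(i)}$ differs from the matrix (1.1) of the smaller system by the scalar $\beta^2/N$. By Lemma 6.3, (2.2), and $\operatorname{Tr}M^{(i)}=N-1$, the matrix $M^{(i)}-(T^{(i)})^{-1}$ thus has Hilbert–Schmidt norm and trace $O_\prec(1)$. It is independent of $a$. By (2.3), we may replace $M^{(i)}$ with $(T^{(i)})^{-1}$ in the last display.

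Schur's formula reads $(1+D_{ii})^{-1}=T_{ii}-\beta^2a\cdot(T^{(i)})^{-1}a$. As $D_{ii}\prec N^{-1/2}$, we obtain
$$\widetilde B_{ii}=T_{ii}+1-\frac1{1+D_{ii}}+O_\prec(N^{-1})=T_{ii}+D_{ii}+O_\prec(N^{-1}).$$
The off-diagonal entries of $\widetilde B-T$ are $O_\prec(N^{-3/2})$. Hence $|\widetilde B-T-D|\prec N^{-1/2}$. The theorem follows from (6.2) and $M^{-1}=(\widetilde BM)^{-1}\widetilde B$. $\square$

## 7. Perturbation of the spectrum and proof of Theorem 3.2

### 7.1. Decomposition of $H$

The matrix $M^{-1}-T$ has operator norm $O_\prec(N^{-1/2})$ and Hilbert–Schmidt norm $O_\prec(1)$. By Theorem 3.1 and the resolvent expansion,
$$\|J\|\prec N^{-1/2},\qquad|TJT+D|\prec N^{-1/2}.$$
To obtain a tame approximation of $H$, we truncate the expansion of $M^{-1}=(T^{-1}+J)^{-1}$. Define the symmetric matrices
$$F:=\beta^{-1}(TJT-TJTJT),\qquad R:=F+\beta^{-1}D .$$
Both are tame functions of $A$, by Lemma 5.4. Using $|TJTJT|\le\|T\|^3\|J\|\,|J|$, we find
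$$\|H-A-F\|\prec N^{-3/2},\qquad F=-\beta^{-1}D+R,\qquad|R|\prec N^{-1/2}. \tag{7.1}$$

### 7.2. Estimates on windows

**Lemma 7.1.** *For a deterministic symmetric matrix $K$ we have $[\operatorname{diag}(UKU^\top)]\prec\|K\|+|\operatorname{Tr}K|$.*

*Proof.* Since $[1]=N$, we may assume that $\operatorname{Tr}K=0$ and $\|K\|\le1$. Fix a window $W$ of size $n$. We have to prove
$$\big\|U_W^\top\operatorname{diag}(UKU^\top)U_W\big\|\prec\sqrt n/N. \tag{7.2}$$
By (2.3), any deterministic traceless $K'$ satisfies
$$\|\operatorname{diag}(UK'U^\top)\|\prec|K'|/N. \tag{7.3}$$
This proves (7.2) if $n>N/2$.

Let $n\le N/2$ and $m:=N-n$. Let $K_1$ be the traceless part of the $W^c\times W^c$ block of $K$, extended by zero. The trace of this block is at most $n$ in modulus. Hence $K-K_1$ is traceless and $|K-K_1|\le C\sqrt n$. By (7.3), it suffices to prove (7.2) for $K_1$.

Condition on $U_W$. Then $U_{W^c}=U_*O$, where $U_*$ is a fixed $N\times m$ isometry and $O$ is Haar distributed on $O(m)$. On symmetric $m\times m$ matrices consider the convex function
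$$\Phi(X):=\big\|U_W^\top\operatorname{diag}(U_*XU_*^\top)U_W\big\|^p .$$
We claim that $\mathbb E\,\Phi(OK_1O^\top)\le\mathbb E\,\Phi(CG)$, where $G$ is an $m\times m$ GOE matrix.

To see this, let $s(k)$ be the expected sum of the $k$ largest eigenvalues of $G$. The function $s$ is concave and vanishes at $0$ and $m$. By the semicircle law, $s(\lfloor m/2\rfloor)\ge cm$. Thus $s(k)\ge c\min(k,m-k)$. The sum of the $k$ largest eigenvalues of the block $K_1$ is at most $2\min(k,m-k)$. The spectrum of this block is therefore majorized by the expected ordered spectrum of $CG$, and so is a convex combination of its permutations. The claim follows from Jensen's inequality.

The diagonal of $U_*GU_*^\top$ is a centred Gaussian vector with covariances $\frac2m(U_*U_*^\top)_{ij}^2$. The row sums of this covariance matrix, and hence its norm, are at most $2/m$. Let $z_i$ be the rows of $U_W$ and let $\chi_i$ be independent standard Gaussians. Another application of Jensen's inequality gives
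$$\big(\mathbb E\,\Phi(CG)\big)^{1/p}\le\frac C{\sqrt N}\Big(\mathbb E\Big\|\sum_i\chi_iz_iz_i^\top\Big\|^p\Big)^{1/p}\le C_p\sqrt{\frac{\log N}N}\,\max_i|z_i| .$$
In the last step we used $\sum_iz_iz_i^\top=1$ and the bound for matrix Gaussian series [19, Theorem 1.2]. That bound implies that, for symmetric $X_i$ of size at most $N$, the variable $\|\sum_i\chi_iX_i\|$ has $L^p$ norm at most $C_p\sqrt{\log N}\,\|\sum_iX_i^2\|^{1/2}$. Finally, $|z_i|\prec\sqrt{n/N}$ by (2.3), and (7.2) follows. $\square$

Let $A'$ be an independent copy of $A$, and set
$$\theta:=N^{-1/4},\qquad A_0:=A\cos\theta-A'\sin\theta .$$
In the next proposition, both brackets refer to the eigenvectors of $A$.

**Proposition 7.2.** *We have $[F(A)]\prec1$ and $[F(A)-F(A_0)]\prec\theta$.*

*Proof.* Since $\|XU_W\|\le\sqrt{|W|}\max_\alpha|Xu_\alpha|$, we have $[X]\le N\max_\alpha|Xu_\alpha|$. Proposition 5.3 and (7.1) give $[R]\prec1$. The matrix $R(A)-R(A_0)$ is a tame function of $(A,A')$, and its Hilbert–Schmidt norm is $O_\prec(\theta N^{-1/2})$ by Lemma 5.2. Hence $[R(A)-R(A_0)]\prec\theta$ in the same way.

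Next, $D=\operatorname{diag}(U(f(\Lambda)-1)U^\top)$. Conditioning on $\Lambda$, we get $[D]\prec1$ from Lemma 7.1 and (2.2). Similarly, $D(A)-D(A_0)=\operatorname{diag}(UKU^\top)$ with
$$K:=f(\Lambda)-f\big(\Lambda\cos\theta-U^\top A'U\sin\theta\big).$$
The conditional law of $U^\top A'U$ given $(\Lambda,U)$ is the GOE, so $K$ is independent of $U$. By Lemma 5.4, $\|K\|\le C\|A-A_0\|\prec\theta$. Lemma 5.2, applied to the tame function $\operatorname{Tr}D\prec1$, gives $\operatorname{Tr}K\prec\theta$. We conclude by Lemma 7.1, conditioning on $K$. $\square$

### 7.3. From windows to eigenvalues

Fix a small $\varepsilon>0$ and set $\eta:=N^{-1+\varepsilon}$. For $E\in\mathbb R$ define
$$S_E:=\sum_\alpha\big(|\lambda_\alpha-E|+\eta\big)u_\alpha u_\alpha^\top .$$

**Lemma 7.3.** *With high probability, the following hold simultaneously for all symmetric $X$ with $[X]\le\frac12N^{\varepsilon/4}$.*

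*(i) The ordered eigenvalues satisfy $|\lambda_\alpha(A+X)-\lambda_\alpha|\le\eta$ for all $\alpha$.*

*(ii) If $v$ is a unit eigenvector of $A+X$ with eigenvalue $E$, then $v\cdot S_Ev\le2\eta$. Moreover, $|v\cdot X'v|\le2\eta[X']$ for every symmetric $X'$.*

*Proof.* By (2.1), we may assume that $\|A\|\le3$ and that every interval of length $\ell\ge\eta$ contains at most $CN\ell$ eigenvalues of $A$. We first show that, for all $E$ and all symmetric $X$,
$$\big\|S_E^{-1/2}XS_E^{-1/2}\big\|\le N^{-\varepsilon/4}[X]. \tag{7.4}$$
Decompose a vector as $x=\sum_{j\ge0}x_j$, where $x_j$ lies in the spectral subspace of $S_E$ for $[2^j\eta,2^{j+1}\eta)$. At most $C\log N$ of these subspaces are nontrivial. Put $\xi_j:=(2^j\eta)^{1/2}|x_j|$, so that $\sum_j\xi_j^2\le x\cdot S_Ex$.

For $j\le k$, both $x_j$ and $x_k$ lie in the range of $U_W$ for a window with $|W|\le CN2^k\eta$. Hence
$$|x_j\cdot Xx_k|\le C[X]\,(2^k\eta/N)^{1/2}|x_j||x_k|=C[X]\,(N\eta)^{-1/2}\,2^{-j/2}\xi_j\xi_k .$$
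Summing with Cauchy–Schwarz, we get $|x\cdot Xx|\le C\sqrt{\log N}\,N^{-\varepsilon/2}[X]\;x\cdot S_Ex$. This proves (7.4).

Now let $[X]\le\frac12N^{\varepsilon/4}$. Then $A-\frac12S_E\le A+X\le A+\frac12S_E$. The functions $\lambda\mapsto\lambda\pm\frac12(|\lambda-E|+\eta)$ are increasing. Thus (i) follows from the min-max principle with $E=\lambda_\alpha$.

For (ii), take the inner product of $(A-E)v=-Xv$ with $\operatorname{sgn}(A-E)v$. Since $\operatorname{sgn}(A-E)$ is a contraction commuting with $S_E$, (7.4) gives $v\cdot S_Ev-\eta\le\frac12v\cdot S_Ev$. This is the first claim. The second follows from (7.4) applied to $X'$. $\square$

### 7.4. Conclusion

*Proof of Theorem 3.2.* By (7.1) and Proposition 7.2, we have $[H-A]\prec1$. We may therefore apply Lemma 7.3 to $X=H-A$, for any $\varepsilon$. Part (i) gives (3.1), since $\varphi$ is Lipschitz near $[-2,2]$.

Let $E=\varphi^{-1}(\mu_\alpha)$. By Cauchy–Schwarz and part (ii),
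$$(x\cdot v_\alpha)^2\le2\eta\;x\cdot S_E^{-1}x\le2\eta\,\max_\gamma(x\cdot u_\gamma)^2\operatorname{Tr}S_E^{-1}.$$
Here $x\cdot u_\gamma\prec N^{-1/2}$ by (2.3), and $\operatorname{Tr}S_E^{-1}\le CN\log N$ on the event used in Lemma 7.3. This proves the first bound of (3.2).

For the second, let $X':=K-N^{-1}\operatorname{Tr}K$. If $y$ is uniform on the unit sphere, concentration of measure gives $\mathbb P(|y\cdot X'y|>s)\le2e^{-cNs^2}$. We apply this to $y=U_Wz$, where $z$ ranges over a $\frac14$-net of the unit sphere of $\mathbb R^W$ of size at most $9^{|W|}$. The result is $\|U_W^\top X'U_W\|\prec\sqrt{|W|/N}$. Hence $[X']\prec\sqrt N$, and part (ii) completes the proof. $\square$

*Proof of Corollary 3.3.* We have $\varphi(\pm2)=(1\mp\beta)^{-2}$ and $\varphi'(\pm2)=\beta(1\mp\beta)^{-4}$. The convergence in law follows from (3.1), Taylor's formula, and the fact that $-A$ is also a GOE matrix.

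Since the points $\mathfrak a_\alpha$ are distinct, $\min_{\gamma\ne k}|\lambda_\gamma-\lambda_k|\ge N^{-3/4}$ with probability tending to one. Let $E=\varphi^{-1}(\mu_k)$. By Lemma 7.3 (i), we then have $S_E\ge N^{-3/4}$ on the orthogonal complement of $u_k$. Part (ii) gives $1-(v_k\cdot u_k)^2\le2\eta N^{3/4}$, which tends to zero. $\square$

## 8. Proof of Theorem 3.4

We use the following result of Landon, Sosoe, and Yau. It is stated in [14, Theorem 2.2] for diagonal matrices and energies near zero. The form below follows by a shift and orthogonal invariance.

**Theorem 8.1** ([14]). *Fix $E\in\mathbb R$ and $\delta>0$. Let $N^{-1+\delta}\le\eta_*\le N^{-\delta}$, $r\le N^{-\delta}$, and $N^\delta\eta_*\le t\le N^{-\delta}r^2$. Let $H_0$ be a deterministic symmetric matrix with $\|H_0\|\le N^C$. Suppose that $m_0(z):=N^{-1}\operatorname{Tr}(H_0-z)^{-1}$ satisfies $c\le\operatorname{Im}m_0(z)\le C$ in the domain*
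$$|\operatorname{Re}z-E|\le r,\qquad\eta_*\le\operatorname{Im}z\le10. \tag{8.1}$$
*Let $m_t(z)$ be the unique solution in the upper half-plane of $m_t(z)=m_0(z+tm_t(z))$, and set $\rho_t(E):=\pi^{-1}\operatorname{Im}m_t(E+\mathrm i0)$. If $V$ is a GOE matrix, then the points $N\rho_t(E)\big(\lambda_\alpha(H_0+\sqrt t\,V)-E\big)$ have GOE bulk statistics, uniformly in such $H_0$.*

Let $E:=\varphi^{-1}(x)\in(-2,2)$. We divide the proof of Theorem 3.4 into three steps.

**Step (i).** We extract a Gaussian component. The matrix $V:=A\sin\theta+A'\cos\theta$ is a GOE matrix independent of $A_0$, and $A=A_0\cos\theta+V\sin\theta$. Hence
$$\widetilde H:=A+F(A_0)=H_0+\sqrt t\,V,\qquad H_0:=A_0\cos\theta+F(A_0),\qquad t:=\sin^2\theta,$$
where $H_0$ is independent of $V$.

By (7.1) and Proposition 7.2, we have $[H-A]\prec1$ and $[\widetilde H-H]\prec N^{-1/4}$. Lemma 7.3 therefore applies along the whole segment $H+s(\widetilde H-H)$, $0\le s\le1$. Each ordered eigenvalue is piecewise analytic in $s$, with derivative $v\cdot(\widetilde H-H)v$ for a unit eigenvector $v$. By Lemma 7.3 (ii),
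$$\lambda_\alpha(H)-\lambda_\alpha(\widetilde H)\prec N^{-5/4}. \tag{8.2}$$

**Step (ii).** We verify the hypotheses of Theorem 8.1 with $\eta_*=N^{-3/4}$, $r=N^{-1/8}$, and $\delta=1/8$. The condition on $t$ holds because $t\sim N^{-1/2}$.

Apply the first bound of Proposition 7.2 and Lemma 7.3 (i) with $A_0$ in place of $A$. They show that the eigenvalues of $H_0/\cos\theta=A_0+F(A_0)/\cos\theta$ lie within $O_\prec(N^{-1})$ of those of $A_0$. Hence they satisfy (2.1). Integration by parts gives, simultaneously in $z$,
$$m_0(z)=\int\frac{\rho(y)\,dy}{y\cos\theta-z}+O_\prec\Big(\frac1{N\operatorname{Im}z}\Big).$$
The Stieltjes transform $m_{\rm sc}$ of $\rho$ is Lipschitz near $E$ in the closed upper half-plane. In the domain (8.1), its imaginary part is bounded above and below by positive constants. With high probability, therefore, $|m_0-m_{\rm sc}|\le N^{-1/5}$ in (8.1), and $H_0$ satisfies the hypotheses.

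On the same event we can identify $\rho_t(E)$. Let $z=E+\mathrm iy$ with $0<y\le1/N$. The map $w\mapsto m_0(z+tw)$ sends the disc $|w-m_{\rm sc}(E)|\le N^{-1/6}$ into itself, because $z+tw$ lies in (8.1) and within $Ct$ of $E$. It thus has a fixed point in this disc, which must be $m_t(z)$. We conclude that
$$\rho_t(E)=\rho(E)+O(N^{-1/6}). \tag{8.3}$$

**Step (iii).** Conditioning on $A_0$, we find that the points $\widetilde\xi_\alpha:=N\rho_t(E)(\lambda_\alpha(\widetilde H)-E)$ have GOE bulk statistics. Exceptional events do not contribute, since $|\Sigma_\psi|\le CN^k$.

Let $\xi_\alpha:=N\varrho(x)(\mu_\alpha-x)$. We have $\mu_\alpha=\varphi(\lambda_\alpha(H))$ and $\varrho(x)\varphi'(E)=\rho(E)$. By (8.2) and (8.3), it follows that $\xi_\alpha-\widetilde\xi_\alpha\prec N^{-1/6}$ whenever either point lies in a fixed compact set. By (2.1) and (3.1), there are $O_\prec(1)$ such indices. Hence $\Sigma_\psi(\xi)-\Sigma_\psi(\widetilde\xi)\prec N^{-1/6}$. Taking expectations completes the proof. $\square$

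## Appendix A. The overlap bound

*Proof of Lemma 2.2.* The argument is Talagrand's combination of the second moment method with Gaussian concentration; see [20, Chapter 11]. Let
$$\mathcal Z:=2^{-N}\sum_\sigma\exp\Big(\beta\sum_{i<j}A_{ij}\sigma_i\sigma_j-\frac{\beta^2(N-1)}4\Big),$$
so that $\mathbb E\mathcal Z=1$. Put $c:=(1-\beta^2)/4$ and $X:=\langle e^{cQ^2/N}\rangle\ge1$. Let $\mathbb E_0$ denote the average over independent uniform $\sigma,\tau$. For $0\le s<1$ we have $\mathbb E_0e^{sQ^2/2N}\le(1-s)^{-1/2}$. Hence
$$\mathbb E\,\mathcal Z^2X=\mathbb E_0\exp\Big(\frac{cQ^2}N+\frac{\beta^2(Q^2-N)}{2N}\Big)\le L:=\Big(\frac2{1-\beta^2}\Big)^{1/2}. \tag{A.1}$$
By the Paley–Zygmund and Markov inequalities, the set
$$\mathcal G:=\{g:\ \mathcal Z\ge1/2,\ \mathcal Z^2X\le8L^2\}$$
has probability at least $1/(8L)$. On $\mathcal G$ we have $|\nabla\log\mathcal Z|^2\le\langle Q^2\rangle/N\le C$. Since $\log\mathcal Z$ is convex in $g$, it follows that
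$$\log\mathcal Z(g)\ge-\log2-C\operatorname{dist}(g,\mathcal G).$$
Gaussian concentration gives $\operatorname{dist}(g,\mathcal G)\prec1$. Together with (A.1) and Markov's inequality, this yields $\log X\prec1$. Finally, $\langle(Q^2/N)^k\rangle\le C_k(1+\log X)^k$, by Markov's inequality for the Gibbs measure. $\square$
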